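\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\substruct\preccurlyeq
\renewcommand{\phi}{\varphi}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Lring}{\mathcal L_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal L_{\mathrm{val}}}
\newcommand{\Gdiv}{G^{\mathrm{div}}}

\title{Augmenting ordered abelian groups without spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

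\begin{abstract}
Boissonneau, De Mase, Jahnke and Touchard showed that every non-trivial ordered abelian group $G$ is elementary in a lexicographic sum $H\oplus G$ with $H\neq\{0\}$, and determined when it is elementary in such a sum $G\oplus H$. From this they deduced which value groups, and which residue fields of characteristic $0$, force a henselian valuation to be definable. We give short proofs of these theorems. The theory of spines and its quantifier elimination are replaced by two applications of the Tarski--Vaught test.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives simpler proofs of the main results of Boissonneau, De Mase, Jahnke and Touchard \cite{BDJT} on \emph{augmentability} of ordered abelian groups and \emph{automatic definability} of henselian valuations. Theorems~\ref{thmA}--\ref{thmD} below are theirs.

\subsection{Automatic definability}

A valuation is ($\emptyset$-)\emph{definable} if its valuation ring is ($\emptyset$-)definable in the language of rings.

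\begin{definition}
A field $k$ has \emph{automatic ($\emptyset$-)definability} if every henselian valuation with residue field $k$ is ($\emptyset$-)definable. The same terms apply to an ordered abelian group, with ``value group'' in place of ``residue field''.
\end{definition}

Krapp, Kuhlmann and Link \cite[Question 5.1]{KKL} asked for a description of these fields and groups. The answer for fields involves the \emph{$t$-henselian} ones, those whose theory has a model carrying a non-trivial henselian valuation.

\begin{thmx}\label{thmA}
For a field $k$ of characteristic $0$, the following are equivalent:
\begin{enumerate}
\item $k$ is not $t$-henselian;
\item $k$ has automatic definability;
\item $k$ has automatic $\emptyset$-definability;
\item a single parameter-free ring formula defines every henselian valuation whose residue field is elementarily equivalent to $k$.
\end{enumerate}
\end{thmx}

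The answer for groups involves the following notions.

\begin{definition}
An ordered abelian group $G$ is \emph{strongly} (resp.\ \emph{weakly}) \emph{augmentable by infinitesimals} if $G\substruct G\oplus H$ (resp.\ $G\equiv G\oplus H$) for some $H\neq\{0\}$. It is \emph{strongly augmentable by infinites} if $G\substruct H\oplus G$ for some $H\neq\{0\}$.
\end{definition}

\begin{thmx}\label{thmB}
Let $G$ be an ordered abelian group.
\begin{enumerate}
\item Automatic definability fails for $G$ exactly when $G$ is strongly augmentable by infinitesimals.
\item Automatic $\emptyset$-definability fails for $G$ exactly when $G$ is weakly augmentable by infinitesimals. When it holds, a single parameter-free ring formula defines every henselian valuation whose value group is elementarily equivalent to $G$.
\end{enumerate}
\end{thmx}

\noindent Both theorems are proven in Section~\ref{sec:auto}. Theorem~\ref{thmB} has no restriction on the characteristic.

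\subsection{Augmentable ordered abelian groups}

The difficulty behind these answers lies in two theorems on groups. For $g\in G$, write $F_n(g)$ for the union of the convex subgroups of $G$ disjoint from $g+nG$; it is empty if $g\in nG$.

\begin{thmx}\label{thmC}
For a non-trivial ordered abelian group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is strongly augmentable by infinitesimals;
\item $G$ has no least positive element, and $nG$ is closed in $G$ for all $n\geqslant2$;
\item $G$ has no least positive element, and is closed in its divisible hull $\Gdiv$;
\item $F_n(g)\neq\{0\}$ for all $n\geqslant 2$ and $g\in G$.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{thmD}
Every non-trivial ordered abelian group is strongly augmentable by infinites.
\end{thmx}

\noindent These are proven in Section~\ref{sec:oag}, which can be read on its own. Beyond basic model theory, it uses one outside fact: an $\aleph_1$-saturated pure subgroup of an abelian group is a direct summand.

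This fact lets us write a suitable extension of $G$ as $A\oplus C$ with $C$ convex, and in such a sum every definable set is a finite union of rectangles. For Theorem~\ref{thmD} we place $G$ inside $C$. Finitely many elements of $A$ then suffice as leading coordinates of witnesses, so witnesses can be bounded. For Theorem~\ref{thmC} we place $G$ inside $A$, which is possible because the subgroups $nG$ are closed. Comparing two complements of the same convex subgroup then moves witnesses into $G$.

\subsection{Remarks on earlier work}

In \cite{BDJT}, Theorems~\ref{thmD} and~\ref{thmC} are derived from Propositions 1 and 2 of Delon and Lucas \cite{DL}. These rest on Schmitt's quantifier elimination relative to the spines, certain coloured chains of definable convex subgroups \cite{Sch}. The first proof of Theorem~\ref{thmD}, in \cite{BDJT0}, goes through the quantifier elimination of Cluckers and Halupczok \cite{CH} instead. That theorem has since been applied by Gambardella and Kartas \cite{GK}. We know of no earlier proof of either theorem that avoids spines.

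Our contribution is the direct proofs of Propositions~\ref{prop:hull} and~\ref{prop:limit}. The former statement is \cite[Proposition 1]{DL}. The latter replaces \cite[Proposition 2]{DL}, together with the iterative construction by which \cite{BDJT} meets its hypotheses.

Several ideas are borrowed. The augmenting groups, a quotient by a convex hull and a group of infinitesimals, are chosen as in \cite{BDJT}. Lemma~\ref{lem:FV} is an easy case of the Feferman--Vaught theorem \cite{FV}. Splitting saturated exact sequences is a standard device, used in \cite{BDJT} and, systematically, in \cite[Section 4]{ACGZ}. Passing from bounded witnesses to an elementary convex hull is familiar from collection schemes and Gaifman's splitting theorem in arithmetic \cite{Gai,KM}.

The passage from groups to fields follows \cite{BDJT}, with two shortcuts. Sums indexed by $\Qbb$ provide the required elementary embeddings at once (Lemma~\ref{lem:dense}), and Beth's theorem handles both parts of Theorem~\ref{thmB}. The second shortcut does not yield the explicit Robinson-type formula found in \cite{BDJT}. We also do not reprove the complementary results of that paper, such as those on coloured chains or the description of weak augmentability in terms of spines.

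\subsection{Notation}

\subsubsection{Valued fields}
For a valued field $(K,v)$, the symbols $\Ocal_v$, $vK$ and $Kv$ stand for the valuation ring, value group and residue field. The language $\Lval$ is the ring language $\Lring$ with a predicate for $\Ocal_v$. The Hahn field $k((G))$ carries its natural henselian valuation, with value group $G$ and residue field $k$.

\subsubsection{Ordered abelian groups}
We use the language $\{0,+,-,<\}$ and the order topology. Sums are lexicographic and have finite support. In $A\oplus C$ the summand $C$ is convex. Both summands are regarded as subgroups, and $G\substruct G\oplus H$ and $G\substruct H\oplus G$ refer to these inclusions. Note that $nG=\{0\}$ for $n=0$. The ultrapower of $G$ by $\Ucal$ is written $G^\Ucal$, and contains $G$ diagonally.

\section{Definability and Augmentability}\label{sec:def}

Here we collect what is needed about valued fields, starting with three classical results.

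\begin{fact}[Beth, {\cite[Theorem 6.6.4]{Hod}}]\label{fact:beth}
Let $T$ be a theory of valued fields in $\Lval$, possibly with additional constants. If no ring formula in these constants defines the valuation ring in all models of $T$, then two models of $T$ have the same field and the same constants, but different valuation rings.
\end{fact}

\begin{fact}[Ax--Kochen/Ershov, {\cite[Section 4.6]{PD}}]\label{fact:AKE}
Let $(K,v)$ and $(L,w)$ be henselian of residue characteristic $0$. If $vK\equiv wL$ and $Kv\equiv Lw$, then $(K,v)\equiv(L,w)$. If $(K,v)\subseteq(L,w)$, $vK\substruct wL$ and $Kv\substruct Lw$, then $(K,v)\substruct(L,w)$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.4.2]{EP}}]\label{fact:incomp}
If $u$ and $w$ are incomparable henselian valuations on $K$, then $Ku$ and $Kw$ are separably closed, and $u$ and $w$ have a common proper coarsening with separably closed residue field.
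\end{fact}

The next two lemmas isolate arguments from \cite{BDJT}.

\begin{lemma}\label{lem:power}
Let $(k',v)$ be henselian of residue characteristic $0$, and suppose that $vk'\substruct\Delta\oplus vk'$. Then $k\substruct k((\Delta))$ for every elementary subfield $k$ of $k'$.
\end{lemma}

\begin{proof}
Compose the natural valuation of $k'((\Delta))$ with $v$. The result is a henselian extension of $v$ with value group $\Delta\oplus vk'$ and residue field $k'v$. By Fact~\ref{fact:AKE}, $k\substruct k'\substruct k'((\Delta))$. The same fact gives $k((\Delta))\substruct k'((\Delta))$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:undef}
Let $k$ be a field of characteristic $0$, let $v$ be the natural valuation on $K=k((G))$, and let $\Delta\neq\{0\}$.
\begin{enumerate}
\item If $k\substruct k((\Delta))$ and $G\substruct G\oplus\Delta$, then $v$ is not definable.
\item If $k\equiv k((\Delta))$ and $G\equiv G\oplus\Delta$, then $v$ is not $\emptyset$-definable.
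\end{enumerate}
\end{lemma}

\begin{proof}
The valuation $v$ has two distinct henselian extensions to $k((\Delta))((G))$. One has value group $G$ and residue field $k((\Delta))$; the other has value group $G\oplus\Delta$ and residue field $k$. By Fact~\ref{fact:AKE}, both are elementary extensions of $(K,v)$ in case (1), and both are elementarily equivalent to it in case (2). A formula defining $v$, parameter-free in case (2), would define both of them.
\end{proof}

\section{Augmentability of Ordered Abelian Groups}\label{sec:oag}

\subsection{Review of lexicographic sums}

\begin{lemma}[Feferman--Vaught]\label{lem:FV}
For each formula $\phi(\bar x)$ there are finitely many pairs of formulas $\alpha_j(\bar x),\beta_j(\bar x)$ such that, for all ordered abelian groups $A,C$ and all tuples $\bar a\in A$, $\bar c\in C$,
\[
A\oplus C\models\phi(\bar a+\bar c)\iff\text{for some $j$, }A\models\alpha_j(\bar a)\text{ and }C\models\beta_j(\bar c).
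\]
\end{lemma}

\begin{proof}
Let $t$ be a term. Then $t(\bar a+\bar c)=0$ means that $t(\bar a)=0$ and $t(\bar c)=0$. Likewise, $t(\bar a+\bar c)>0$ means that $t(\bar a)>0$, or else $t(\bar a)=0$ and $t(\bar c)>0$. This settles atomic formulas. The lemma follows by induction, since finite unions of definable rectangles are closed under unions, complements and projections, uniformly in $A$ and $C$.
\end{proof}

\begin{corollary}\label{cor:FV}\
\begin{enumerate}
\item The operation $\oplus$ preserves $\equiv$ and $\substruct$ in each argument.
\item For each $C$ and $\phi$ there is a formula $\phi^C$ such that, for all $A$ and $\bar a\in A$, we have $A\oplus C\models\phi(\bar a)$ if and only if $A\models\phi^C(\bar a)$.
\item For fixed $H$, each of the conditions $G\substruct G\oplus H$ and $G\substruct H\oplus G$ depends only on the theory of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
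Part (1) is immediate. For (2), take the disjunction of those $\alpha_j$ with $C\models\beta_j(\bar 0)$. Then $G\substruct G\oplus H$ says that $G$ satisfies all the sentences $\forall\bar x\,(\phi\leftrightarrow\phi^H)$. Exchanging the roles of $\alpha_j$ and $\beta_j$ deals with $H\oplus G$.
\end{proof}

To use this for a convex subgroup that is not a summand, we pass to a saturated model.

\begin{fact}[{\cite[Corollary 3.3.38]{ADH}}]\label{fact:split}
Let $C$ be a pure subgroup of an abelian group $B$, that is, $C\cap nB=nC$ for all $n$. If $C$ is $\aleph_1$-saturated, then it is a direct summand of $B$.
\end{fact}

\begin{definition}
Let $C$ be a convex subgroup of $G$, with projection $\pi\colon G\to G/C$. A subgroup $S$ of $G$ is \emph{transversal} to $C$ if
\[
S\cap(C+nG)=nS\quad\text{for all }n\geqslant0.
\]
\end{definition}

In other words, $\pi$ embeds $S$ as a pure subgroup of $G/C$. This holds if $S=\{0\}$, and it holds if $\pi$ embeds $S$ elementarily in $G/C$.

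\begin{lemma}\label{lem:split}
Let $S$ be transversal to a convex subgroup $C$ of $G$.
\begin{enumerate}
\item If $C$ is $\aleph_1$-saturated, then $G=A\oplus C$ for some subgroup $A\supseteq S$.
\item With no saturation assumption, for all $\bar s\in S$ and $\bar c\in C$ we have
\[
G\models\phi(\bar s+\bar c)\iff G/C\oplus C\models\phi(\pi\bar s+\bar c).
\]
In particular $G\equiv G/C\oplus C$, and
\begin{equation}\label{eq:transfer}\tag{$*$}
G\models\phi(\bar s)\iff G/C\models\phi^C(\pi\bar s).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $S\cap C=\{0\}$, the group $C$ embeds in $G/S$. Its image is pure: if $c=ng+s$ with $c\in C$ and $s\in S$, then $s\in nS$, so $c\in nG$, and $c\in nC$ by convexity. Fact~\ref{fact:split} provides a complement $A/S$ of this image. Then $A$ is a complement of $C$ in $G$, and the order is lexicographic because $C$ is convex.

(2) Let $(G',C',S')$ be an $\aleph_1$-saturated elementary extension of $(G,C,S)$. Transversality is first-order, so (1) gives an isomorphism $G'\cong G'/C'\oplus C'$ taking $\bar s+\bar c$ to $\pi\bar s+\bar c$. Now use $G\substruct G'$ and $G/C\oplus C\substruct G'/C'\oplus C'$.
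\end{proof}

It will be important that the formula $\phi^C$ in \eqref{eq:transfer} does not depend on $S$.

\begin{corollary}\label{cor:crit}
Let $G\substruct G^*$, and let $H$ be a convex subgroup of $G^*$ such that the induced map $G\to G^*/H$ is an elementary embedding. Then $G\substruct G\oplus H$.
\end{corollary}

\begin{proof}
The subgroup $G$ is transversal to $H$. By Lemma~\ref{lem:split}(2), a tuple from $G$ has the same type in $G^*$ as its image has in $G^*/H\oplus H$. These two groups are elementary extensions of $G$ and $G\oplus H$ respectively.
\end{proof}

\subsection{Strong augmentability by infinites}

\begin{proposition}[{Cf.\ \cite[Proposition 1]{DL}}]\label{prop:hull}
If $G\substruct G^*$ and $L$ is the convex hull of $G$ in $G^*$, then $G\substruct L\substruct G^*$.
\end{proposition}

\begin{proof}
We may assume $L\neq G^*$. Let $(G',C)$ be an $\aleph_1$-saturated elementary extension of $(G^*,L)$. By Lemma~\ref{lem:split}(1), $G'=A\oplus C$, where $A\neq\{0\}$ and $G\subseteq C$.

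Fix a formula $\phi(\bar x,y)$, with $\alpha_j,\beta_j$ as in Lemma~\ref{lem:FV}. Whenever $\alpha_j(\bar0,y)$ has a solution in $A$, choose one, $a_j$. Take a positive $d\in A$ larger than all these $|a_j|$. Suppose that $G'\models\phi(\bar c,a+e)$ with $a\in A$ and $\bar c,e\in C$. For some $j$ we have $A\models\alpha_j(\bar0,a)$ and $C\models\beta_j(\bar c,e)$. Hence $G'\models\phi(\bar c,a_j+e)$, and $|a_j+e|<d$.

Thus, for each positive $g\in G$, the element $d$ satisfies in $G'$ the formula
\[
\theta(g,z)\colon\quad\forall\bar x\in[-g,g]\ \bigl(\exists y\,\phi(\bar x,y)\rightarrow\exists y\in[-z,z]\ \phi(\bar x,y)\bigr).
\]
Since $G\substruct G'$, some $d_0\in G$ satisfies $\theta(g,z)$ in $G$, and therefore in $G^*$. Every finite tuple from $L$ lies in such an interval $[-g,g]$, and $[-d_0,d_0]\subseteq L$. The Tarski--Vaught test gives $L\substruct G^*$, whence also $G\substruct L$.
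\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
As $G\neq\{0\}$, some elementary extension $G^*$ has an element above $G$. Let $L$ be the convex hull of $G$ in $G^*$, and put $H=G^*/L\neq\{0\}$. For $\bar g\in G$,
\[
G\models\phi(\bar g)\iff G^*\models\phi(\bar g)\iff H\oplus L\models\phi(\bar g)\iff H\oplus G\models\phi(\bar g).
\]
The second step is Lemma~\ref{lem:split}(2) with $S=\{0\}$, and the third follows from $G\substruct L$.
\end{proof}

\subsection{Strong augmentability by infinitesimals}

Call a sequence $C_0\supseteq C_1\supseteq\cdots$ of convex subgroups of $G$ \emph{separating} if
\[
\bigcap_i\,(C_i+nG)=nG\quad\text{for all }n\geqslant0.
\]
Along such sequences, elementarity can be checked on the quotients.

\begin{proposition}\label{prop:limit}
Let $G\subseteq P$ be ordered abelian groups. Let $(D_i)$ be a separating sequence in $P$ such that the groups $C_i=G\cap D_i$ form a separating sequence in $G$. If $G/C_i\substruct P/D_i$ for all $i$, then $G\substruct P$.
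\end{proposition}

\begin{proof}
Fix a non-principal ultrafilter $\Ucal$ on $\omega$, and consider the convex subgroups
\[
C=\prod\nolimits_\Ucal C_i\subseteq G^\Ucal,\qquad D=\prod\nolimits_\Ucal D_i\subseteq P^\Ucal.
\]
Let $\pi\colon P^\Ucal\to P^\Ucal/D$ be the projection. We exhibit two subgroups of $P^\Ucal$ transversal to $D$.

The first is $P$. Indeed, an element of $P\cap(D+nP^\Ucal)$ lies in $D_i+nP$ for infinitely many $i$, hence for all $i$, and so belongs to $nP$.

For the same reason, $G$ is transversal to $C$ in $G^\Ucal$. The ultraproduct $C$ is $\aleph_1$-saturated, so Lemma~\ref{lem:split}(1) gives $G^\Ucal=A\oplus C$ with $G\subseteq A$. By \L o\'s's theorem $G^\Ucal/C\substruct P^\Ucal/D$, which means that $\pi$ embeds $A$ elementarily in $P^\Ucal/D$. So $A$ is a second subgroup transversal to $D$.

Now suppose that $P\models\phi(\bar g,b)$, with $\bar g\in G$ and $b\in P$. The same holds in $P^\Ucal$, and \eqref{eq:transfer} for the transversal subgroup $P$ gives
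\[
P^\Ucal/D\models\phi^D(\pi\bar g,\pi b).
\]
As $\bar g\in A$ and $\pi(A)\substruct P^\Ucal/D$, there is $a\in A$ with $P^\Ucal/D\models\phi^D(\pi\bar g,\pi a)$. Then \eqref{eq:transfer} for the transversal subgroup $A$ gives $P^\Ucal\models\phi(\bar g,a)$. But $a$ lies in $G^\Ucal$, so it is represented by a sequence $(a_i)$ in $G$, and $P\models\phi(\bar g,a_i)$ for some $i$. By the Tarski--Vaught test, $G\substruct P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $G$ has no least positive element, then
\begin{equation}\label{eq:small}\tag{$\dagger$}
\text{for all $b>0$ and $n\geqslant1$ there is $c>0$ with $nc<b$.}
\end{equation}
To see this, note that $0<c<b$ implies $2\min(c,b-c)\leqslant b$, and iterate.

$(1)\Rightarrow(2)$. Let $G\substruct G\oplus H$ and $0<h\in H$. Each positive element of $G$ exceeds $h$, so by elementarity it is not the least one in $G$. If $g\in G\setminus nG$, then the interval $(g-h,g+h)$ is disjoint from $n(G\oplus H)$. By elementarity, some open interval of $G$ around $g$ is disjoint from $nG$.

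$(2)\Rightarrow(1)$. Build an elementary chain $G=G_0\substruct G_1\substruct\cdots$ in which $G_{i+1}$ has a positive element $\varepsilon_i$ below all positive elements of $G_i$. Condition (2) is first-order, so by Corollary~\ref{cor:FV}(3) we may replace $G$ by the union of the chain. Let $C_i$ be the convex subgroup generated by $\varepsilon_i$. By \eqref{eq:small}, $C_i\subseteq(-b,b)$ for every positive $b\in G_i$. Hence the $C_i$ form a decreasing neighbourhood basis of $0$, and $\bigcap_i(C_i+nG)$ is the closure of $nG$. By (2), the sequence $(C_i)$ is separating.

Let $(G^*,(C_i^*)_i)$ be an $\aleph_1$-saturated elementary extension of $(G,(C_i)_i)$, and put $H=\bigcap_iC_i^*$. Then $G\cap H=\{0\}$, and $H\neq\{0\}$ by saturation. Saturation also gives
\[
\bigcap_i\,(C_i^*+nG^*)=H+nG^*,
\]
because for $x$ in the left-hand side the conditions $x-ny\in C_i^*$ on $y$ are finitely satisfiable. Thus the groups $D_i=C_i^*/H$ form a separating sequence in $P=G^*/H$. Viewing $G$ inside $P$, we have $G\cap D_i=C_i$ and $G/C_i\substruct G^*/C_i^*=P/D_i$. Proposition~\ref{prop:limit} gives $G\substruct G^*/H$, and Corollary~\ref{cor:crit} gives $G\substruct G\oplus H$.

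It remains to see that (3) and (4) are reformulations of (2).

$(2)\Leftrightarrow(3)$. Under either condition, \eqref{eq:small} shows that every positive element of $\Gdiv$ exceeds a positive element of $G$. So, for $g\in G$, the element $g/n$ lies in the closure of $G$ in $\Gdiv$ if and only if $g$ lies in the closure of $nG$ in $G$. Also, $g/n\in G$ if and only if $g\in nG$.

$(2)\Rightarrow(4)$. We may assume $g\notin nG$. Then $g+nG$ avoids some interval $(-b,b)$ with $b>0$. Choose $c>0$ with $nc<b$. If $g+nG$ met the convex subgroup generated by $c$, then, after translation by a multiple of $nc$, it would meet $[0,nc)$. Hence $c\in F_n(g)$.

$(4)\Rightarrow(2)$. A least positive element $e$ would lie outside $2G$ and inside every non-trivial convex subgroup, giving $F_2(e)=\{0\}$. If $g\notin nG$, then $F_n(g)$ is a non-trivial convex subgroup, so $g+F_n(g)$ is a neighbourhood of $g$ disjoint from $nG$.
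\end{proof}

\subsection{Augments that augment themselves}

Lemma~\ref{lem:undef} requires one group that augments both a field and a value group. The following lemma will supply it.

\begin{lemma}\label{lem:dense}
Let $H$ be an ordered abelian group and $\Delta=\bigoplus_{q\in\Qbb}H$.
\begin{enumerate}
\item Both summands of $\Delta\oplus\Delta$ are elementary substructures.
\item If $G\substruct H\oplus G$, then $G\substruct\Delta\oplus G$. If $G\substruct G\oplus H$, then $G\substruct G\oplus\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Cantor's back-and-forth argument, the inclusion of either half of the ordered set $\Qbb+\Qbb$ agrees, on any given finite set, with an order isomorphism $\Qbb\to\Qbb+\Qbb$. Supports are finite, so either inclusion $\Delta\to\Delta\oplus\Delta$ agrees with an isomorphism on any given finite tuple.

(2) Suppose $G\substruct H\oplus G$. By Corollary~\ref{cor:FV}(3) and induction, $H^s\oplus G\substruct H\oplus H^s\oplus G$ for all $s\geqslant 0$, where $H^s$ is the sum of $s$ copies of $H$. Hence $H^r\oplus H^s\oplus G\substruct H^r\oplus H\oplus H^s\oplus G$ for all $r,s\geqslant 0$. That is, inserting a copy of $H$ anywhere to the left of $G$ is elementary. So the groups $(\bigoplus_{q\in F}H)\oplus G$, for finite $F\subseteq\Qbb$, form a directed system of elementary extensions of $G$, and their union is $\Delta\oplus G$. The second assertion is symmetric.
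\end{proof}

\section{Automatic Definability of henselian valuations}\label{sec:auto}

\subsection{By properties of the residue field}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Clearly $(4)\Rightarrow(3)\Rightarrow(2)$.

$(2)\Rightarrow(1)$. Suppose that $k$ is $t$-henselian. Take a $|k|^+$-saturated non-trivially valued henselian field $(k',v)$ with $k'\equiv k$, and embed $k$ elementarily in $k'$. We may assume that $v$ has residue characteristic $0$. Indeed, if it has residue characteristic $p>0$, then the convex subgroup generated by $v(p)$ is proper by saturation, and we pass to the corresponding coarsening.

By Theorem~\ref{thmD} and Lemma~\ref{lem:dense}, there is $\Delta\neq\{0\}$ such that $vk'\substruct\Delta\oplus vk'$ and the first summand of $\Delta\oplus\Delta$ is elementary. Lemma~\ref{lem:power} gives $k\substruct k((\Delta))$. By Lemma~\ref{lem:undef}(1) with $G=\Delta$, the natural valuation on $k((\Delta))$ is not definable.

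$(1)\Rightarrow(4)$. This implication goes back to Fehm and Jahnke \cite[Proposition 5.5]{FJ}; we argue as in \cite{BDJT}. The field $k$ is not algebraically closed, since otherwise $k\equiv\Cbb((\Qbb))$. Let $u$ and $w$ be henselian valuations on a field $K$ with $Ku\equiv Kw\equiv k$. By Fact~\ref{fact:incomp} they are comparable, say $\Ocal_u\subseteq\Ocal_w$. The henselian valuation induced by $u$ on $Kw$ is trivial by (1), so $\Ocal_u=\Ocal_w$. Fact~\ref{fact:beth} now gives (4).
\end{proof}

\subsection{By properties of the value group}

We first dispose of incomparable valuations.

\begin{lemma}\label{lem:incomp}
If $u$ and $w$ are incomparable henselian valuations on a field $K$ and $G\equiv uK$, then $G\substruct G\oplus\Qbb$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:incomp}, $u$ induces a non-trivial valuation on the separably closed residue field of a coarsening. Its value group $D$ is a non-trivial convex subgroup of $uK$, and is divisible, as is the value group of any separably closed valued field. With $A=uK/D$, Lemma~\ref{lem:split}(2) gives $G\equiv A\oplus D$. The theory of non-trivial divisible ordered abelian groups is model complete, so $D\substruct D\oplus\Qbb$. Hence $A\oplus D\substruct A\oplus D\oplus\Qbb$, and Corollary~\ref{cor:FV}(3) applies.
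\end{proof}

\subsubsection{With parameters}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Suppose $G\substruct G\oplus H$ with $H\neq\{0\}$. Take $\Delta$ as in Lemma~\ref{lem:dense}, so that $G\substruct G\oplus\Delta$, and put $k=\Cbb((\Delta))$. The second summand of $\Delta\oplus\Delta$ is elementary, so $k\substruct k((\Delta))$ by Lemma~\ref{lem:power}. By Lemma~\ref{lem:undef}(1), the natural valuation on $k((G))$ is not definable.

Conversely, let $(K,v)$ be henselian with $vK=G$ and $v$ not definable. Apply Fact~\ref{fact:beth} to its elementary diagram. We obtain elementary extensions $(K^*,u)$ and $(K^*,w)$ of $(K,v)$, along the same field embedding, with $\Ocal_u\neq\Ocal_w$. If $u$ and $w$ are incomparable, Lemma~\ref{lem:incomp} finishes the proof. Otherwise, say $\Ocal_u\subsetneq\Ocal_w$. Then $wK^*=uK^*/H$ for a non-trivial convex subgroup $H$, and both $G\to uK^*$ and the induced map $G\to uK^*/H$ are elementary. By Corollary~\ref{cor:crit}, $G\substruct G\oplus H$.
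\end{proof}

\subsubsection{Without parameters}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Suppose $G\equiv G\oplus H$ with $H\neq\{0\}$. Put $\Gamma=\bigoplus_\omega H$ and $k=\Cbb((\Gamma))$. Then $k((H))\cong\Cbb((H\oplus\Gamma))\cong k$. By Lemma~\ref{lem:undef}(2), the natural valuation on $k((G))$ is not $\emptyset$-definable.

Conversely, suppose that $G$ is not weakly augmentable by infinitesimals. Let $u$ and $w$ be henselian valuations on a field $K$ with $uK\equiv wK\equiv G$. By Lemma~\ref{lem:incomp} they are comparable, say $\Ocal_u\subseteq\Ocal_w$, so that $wK=uK/H$ for a convex subgroup $H$. Lemma~\ref{lem:split}(2) gives
\[
G\equiv uK\equiv wK\oplus H\equiv G\oplus H.
\]
Hence $H=\{0\}$ and $\Ocal_u=\Ocal_w$. By Fact~\ref{fact:beth}, one parameter-free formula defines all henselian valuations with value group elementarily equivalent to $G$.
\end{proof}

\end{document}
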